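\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\FB}{\mathfrak{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Reg}{\mathcal{R}}
\newcommand{\Dbl}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Free boundaries under strong absorption]{Free boundary regularity for degenerate evolution equations with strong absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}
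\subjclass[2020]{35R35, 35K92, 35K65, 35B65}
\keywords{$p$-Laplacian, dead-core problems, regularity of free boundaries, Hausdorff measure}

\begin{abstract}
We study the free boundary of non-negative solutions to $\Delta_p u-u_t=\lambda_0u_+^q$, where $\lambda_0>0$ is constant, $p\ge2$ and $0\le q<\frac1{p-1}$. No monotonicity in time and no boundary condition is assumed. We prove that the free boundary has locally finite intrinsic Hausdorff measure of codimension one. At almost every one of its points, either it is a $C^\infty$ hypersurface in space and time, or the dead core has density zero. For almost every time the dead core has locally finite perimeter, and its reduced boundary is smooth outside a set of dimension at most $N-\theta$, where $\theta=\frac{p(1-q)}{p-1-q}\in(1,2]$. The main tool is a weighted estimate for $u_t$, which takes the place of a monotonicity formula. It shows that the solution has the natural growth, and only stationary blow-ups, outside a set of intrinsic dimension at most $N$. This dimension and the range of $q$ are optimal.
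\end{abstract}

\maketitle

\section{Introduction}

A reactant that diffuses through a catalyst, and is consumed at a rate which is not Lipschitz at zero concentration, may be exhausted in whole regions. These are called \textit{dead cores} (cf. \cite{BS}). When the diffusion is nonlinear, the model equation is
\begin{equation}\label{eq}
\Delta_pu-u_t=\lambda_0u_+^q,\qquad u\ge0,\qquad\text{in }\Omega_T:=\Omega\times(0,T),
\end{equation}
with $\Omega\subset\R^N$ a bounded domain, $p\ge2$ and $0\le q<1$. The case $q=0$ is the $p$-parabolic obstacle problem. The basic geometric question is whether the free boundary $\FB:=\partial\{u>0\}\cap\Omega_T$ is a smooth surface.

For $p=2$ there is a rich theory. We refer to Caffarelli \cite{Caf} and Caffarelli, Petrosyan and Shahgholian \cite{CPS} for $q=0$, and to Alt and Phillips \cite{AP}, Weiss \cite{W1,W2} and Choe and Weiss \cite{CW} for $q>0$. This theory rests on convexity or on monotonicity formulas, tools which are not available for general $p>2$. For stationary solutions with $p>2$, porosity and Hausdorff measure estimates are found in \cite{KKPS}, \cite{LS} and \cite{dSS}. Andersson \cite{And} obtained $C^{1,\alpha}$ regularity of flat free boundaries, and an almost everywhere regularity theorem, in the stationary case with $q=0$.

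The evolution problem with $p>2$ was studied by Shahgholian \cite{Sh} for $q=0$, and by da Silva, Ochoa and Silva \cite{dSOS}, whose paper is our starting point. Assuming $u_t\ge0$, these works estimate the growth of $u$ near $\FB$ and deduce that the time levels of $\FB$ are porous, hence of dimension less than $N$. To our knowledge, for $p>2$ and $N\ge2$ it was not known that these levels have dimension $N-1$, and there was no partial regularity theorem for $\FB$, even for monotone solutions.

We establish both properties, with no monotonicity assumption. Throughout the paper $\lambda_0>0$ is a constant and
\begin{equation}\label{range}
p\ge2,\qquad 0\le q<\frac1{p-1}.
\end{equation}
Put
\[
\beta:=\frac p{p-1-q},\qquad\theta:=(1-q)\beta,\qquad\kappa:=(p-1)(\beta-1).
\]
By \eqref{range} we have $1<\theta\le2$. After the change $u(ax,a^pt)$ we may assume that $\lambda_0=\kappa\beta^q$. The function $w:=(\beta u)^{1/\beta}$ then solves
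\begin{equation}\label{eqw}
w^{\theta-1}w_t=w\Delta_pw+\kappa\big(|\nabla w|^p-1\big)\qquad\text{in }\{w>0\},
\end{equation}
and we also call $w$ a solution. For $X_0=(x_0,t_0)$, the rescaled functions
\[
w_{X_0,r}(x,t):=r^{-1}w(x_0+rx,t_0+r^\theta t)
\]
are again solutions. A \textit{blow-up} at $X_0\in\FB$ is a locally uniform limit of these functions in $\R^{N+1}$ along a sequence $r\to0$. We say that $X_0$ is
\begin{itemize}
\item \textit{regular}, $X_0\in\Reg$, if some blow-up is of the form $(x\cdot e)_+$ with $|e|=1$;
\item \textit{double}, $X_0\in\Dbl$, if every sequence $r\to0$ has a subsequence giving a blow-up of the form $|x\cdot e|$ with $|e|=1$.
\end{itemize}
The dead core has density zero at double points. The cylinders $Q_r(X_0):=B_r(x_0)\times(t_0-r^\theta,t_0+r^\theta)$ are the balls of a metric $\dist_\theta$. We write $\HH_\theta^s$ and $\dim_\theta$ for the associated Hausdorff measure and dimension. A smoothly moving hypersurface has dimension
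\[
d:=N-1+\theta.
\]

\begin{theorem}[{\bf Regularity of the free boundary}]\label{main}
Let $u$ be a weak solution to \eqref{eq}, and assume \eqref{range}. Then:
\begin{enumerate}[\rm(i)]
\item $\HH^d_\theta(\FB\cap K)<\infty$ for every compact set $K\subset\Omega_T$.
\item $\Reg$ is relatively open in $\FB$. Near each of its points, after a rotation in space, $\{u>0\}=\{x_N>\mathfrak g(x',t)\}$ with $\mathfrak g\in C^\infty$.
\item $\HH^d_\theta$-almost every point of $\FB$ is regular or double.
\item For every $\delta>0$ there is $\eps=\eps(N,p,q,\delta)>0$ such that
\[
\dim_\theta\Big\{X\in\FB\setminus\Reg:\ \liminf_{r\to0}\frac{|\{u=0\}\cap Q_r(X)|}{|Q_r|}\ge\delta\Big\}\le d-\eps .
\]
\end{enumerate}
\end{theorem}

The solution $w=|x_N|$ shows that double points cannot be left out of (iii). They are negligible at almost every time if $u$ increases strictly, in the sense that
\begin{equation}\label{mono}
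u(x,s)<u(x,t)\qquad\text{whenever }s<t\text{ and }u(x,s)>0 .
\end{equation}
For $E\subset\R^{N+1}$ we write $E_t:=\{x:(x,t)\in E\}$.

\begin{corollary}[{\bf Time levels}]\label{levels}
For almost every $t\in(0,T)$ the following hold.
\begin{enumerate}[\rm(i)]
\item $\FB_t$ has locally finite $\HH^{N-1}$ measure, and $\{u(\cdot,t)=0\}$ has locally finite perimeter.
\item The reduced boundary of $\{u(\cdot,t)=0\}$ is the union of the $C^\infty$ hypersurface $\Reg_t$ and a set of Hausdorff dimension at most $N-\theta$, which is empty if $N=1$.
\item If \eqref{mono} holds, then all of $\FB_t$ is a $C^\infty$ hypersurface outside a relatively closed set of $\HH^{N-1}$ measure zero.
\end{enumerate}
\end{corollary}

There are two obstacles. Without a sign for $u_t$, the growth estimates of \cite{Sh,dSOS} do not apply, so blow-ups might not exist. When they do exist, no monotonicity formula restricts their form. The next result removes both obstacles outside a small set. We call $X_0\in\FB$ \textit{steady} if $w_{X_0,r}$ stays locally bounded as $r\to0$ and every blow-up at $X_0$ is independent of time and $1$-Lipschitz.

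\begin{theorem}[{\bf Sharp growth and stationary blow-ups}]\label{steady}
The free boundary points that are not steady form a set with $\dim_\theta\le N$. In particular, at all other points $X_0\in\FB$,
\[
c\,r^{\beta}\le\sup_{Q_r(X_0)}u\le\Big(\frac1\beta+o(1)\Big)r^{\beta}\qquad\text{as }r\to0,
\]
where $c=c(N,p,q)>0$.
\end{theorem}

Notice that $N<d$. Theorem \ref{steady} comes from an estimate for the two scale invariant quantities in \eqref{eqw},
\[
z:=w^{\theta-1}w_t\qquad\text{and}\qquad m:=|\nabla w|^p .
\]

\begin{theorem}[{\bf Weighted estimates}]\label{weighted}
Let $k:=\frac2{1-q}$ if $q>0$, and $k:=4$ if $q=0$. Let $Q\Subset\Omega_T$ be a cylinder, $K\subset Q$ a compact set and $\eps>0$. Then $u_t\in L^l(K)$ for all $l<\infty$, and
\[
\iint_{K\cap\{w>0\}}\Big[(1+m)|z|^k+m\,(m-1)_+^k\Big]w^{\eps-\theta}\le C,
\]
where $C$ depends only on $N,p,q,\eps,K,Q$ and $\sup_Qu$.
\end{theorem}

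Let us explain where \eqref{range} enters. We test the equation for $|u_t|^k$ with $u^{-j}$, where $j$ is slightly smaller than $kq$, and we use \eqref{eq} to eliminate the time derivative of the weight. This produces a quadratic form in $\nabla u_t/u_t$ and $\nabla u/u$. For $q>0$ and $j=kq$ the form is definite exactly when
\[
(p-1)+\frac1{p-1}<q+\frac1q,
\]
which is \eqref{range}. The restriction is not an artefact of the method. For $q\ge\frac1{p-1}$ there are travelling waves whose free boundary has no steady, regular or double point (Example \ref{waves}). The dimension $N$ in Theorem \ref{steady} and the weight in Theorem \ref{weighted} are also optimal (Example \ref{flat}).

Several ideas are borrowed. The bound for $(m-1)_+$ is an integral, parabolic form of Modica's inequality \cite{Mod,CGS}, and the passage from such a bound to Hausdorff measure follows Phillips \cite{Ph}. Unweighted bounds for $u_t$, for the equation without absorption, were proved in \cite{LLYZ}. The improvement of flatness follows the scheme of De Silva \cite{DeS} and De Silva and Savin \cite{DSS}. Higher regularity uses the hodograph transform of \cite{KN}; for related degenerate problems see \cite{DH}, \cite{RR} and \cite{Z}. The covering argument for Corollary \ref{levels}(iii) is modelled on \cite{Mon} and \cite{FRS}.

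We do not classify the blow-ups at every free boundary point. We also do not treat variable coefficients $\lambda_0$ or the singular range $p<2$.

Section \ref{prelim} collects the known results that we use. Theorem \ref{weighted} is proved in Section \ref{sec:weighted}. In Section \ref{sec:flat} we show that flat free boundaries are smooth. Section \ref{sec:blow} contains the proofs of Theorems \ref{steady} and \ref{main}. Section \ref{sec:levels} deals with time levels and with the examples.

\section{Preliminaries}\label{prelim}

Constants depending only on $N$, $p$ and $q$ are called \textit{universal}. We omit the center of a cylinder or of a rescaling when it is the origin. We write $x=(x',x_N)$ and
\[
Q_r^+:=Q_r\cap\{x_N>0\},\qquad Q_r':=\{(x',t):|x'|<r,\ |t|<r^\theta\}.
\]
H\"older norms are taken with respect to $\dist_\theta$. The exponents satisfy
\begin{equation}\label{ids}
\begin{gathered}
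\kappa=1+q\beta\ge1,\qquad\kappa+\theta-1=\beta,\\
(p-1)(2-\theta)=(p-2)\kappa,\qquad p(\beta-1)=(1+q)\beta .
\end{gathered}
\end{equation}

\begin{definition}[{\bf Weak solution}]
A continuous function $u\ge0$ with $\nabla u\in L^p_{\rm loc}$ is a weak solution to \eqref{eq} if $\Delta_pu-u_t=H$ in the sense of distributions, where $H=\lambda_0u^q$ on $\{u>0\}$. On $\{u=0\}$ we require $H=0$ if $q>0$, and $0\le H\le\lambda_0$ if $q=0$. Subsolutions and supersolutions are defined by the inequalities $\ge H$ and $\le H$.
\end{definition}

For $q=0$ this includes the usual right-hand side $\lambda_0\chi_{\{u>0\}}$. The absorption is monotone, so testing with $(u_1-u_2-s)_+$, $s>0$, gives the following standard fact.

\begin{lemma}[{\bf Comparison principle}]\label{comparison}
Let $u_1$ be a subsolution and $u_2$ a supersolution in a bounded cylinder, both continuous in its closure. If $u_1\le u_2$ on the parabolic boundary, then $u_1\le u_2$ in the cylinder. For functions independent of time, the inequality on the lateral boundary suffices.
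\end{lemma}

\begin{lemma}[{\bf Non-degeneracy} {\cite[Theorem 1.1]{dSOS}}]\label{nondeg}
There is a universal $c_0>0$ such that $\sup_{Q_r(X)}w\ge c_0r$ whenever $X\in\overline{\{w>0\}}$ and $Q_r(X)\Subset\Omega_T$.
\end{lemma}

This follows by comparison with $c\,(|x|^{p'}+|t|^{p'/\theta})^{1/p'}$, $p'=\frac p{p-1}$, which is a supersolution for $t<0$ if $c$ is small.

\begin{lemma}[{\bf Interior estimates} {\cite[Chapters III, VIII, IX]{DB}, \cite{KM1,KM2}}]\label{interior}
Let $0\le\mu\le1$, and let $v$ be a bounded weak solution of
\[
\dv\big((\mu^2+|\nabla v|^2)^{\frac{p-2}2}\nabla v\big)-v_t=H\in L^\infty
\]
in a cylinder $Q$. Then $v$ and $\nabla v$ are locally H\"older continuous. On each compact $K\subset Q$, $|\nabla v|$ is bounded in terms of $N,p,K,Q,\|v\|_\infty$ and $\|H\|_\infty$ only. If $\mu=0$, so are the H\"older norms of $v$ and $\nabla v$.
\end{lemma}

Together with the classical parabolic theory \cite{Lie}, these lemmas have the following consequences.
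\begin{enumerate}[(A)]
\item A locally bounded sequence of solutions $u_i$ has a subsequence along which $u_i$ and $\nabla u_i$ converge locally uniformly. The limit is a solution, and limits of free boundary points are free boundary points.
\item Solutions are smooth in the open set $\{u>0,\ \nabla u\ne0\}$.
\item Let $K\Subset U\Subset\{x_N>0\}$. If $|w-x_N|\le\eps$ in $U$ with $\eps$ small, then $\|w-x_N\|_{C^n(K)}\le C_n\eps$ for all $n$. The difference of two such solutions solves a homogeneous linear equation in $K$. As $\eps\to0$, its coefficients tend to those of
\begin{equation}\label{P0}
\PP_0\phi:=x_N^2\big(\Delta'\phi+(p-1)\phi_{NN}\big)+p\kappa\,x_N\phi_N-x_N^\theta\phi_t=0 .
\end{equation}
\end{enumerate}
For (C), note that Lemma \ref{interior} and interpolation make $\nabla w$ close to $e_N$, so Schauder estimates apply. The operator $\PP_0$ is the linearization of \eqref{eqw} at $x_N$, multiplied by $x_N$.

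We also use two facts from measure theory. If $g\in L^1_{\rm loc}$ and $0\le s<N+\theta$, then
\begin{equation}\label{density}
\lim_{r\to0}r^{-s}\iint_{Q_r(X)}|g|=0\qquad\text{for $\HH_\theta^s$-almost every }X .
\end{equation}
The Euclidean proof \cite[Section 2.4.3]{EG} uses only the Lebesgue differentiation theorem and Vitali's covering lemma, and it applies to $\dist_\theta$. Secondly, slicing a cover by cylinders and using Fatou's lemma gives
\begin{equation}\label{slice}
\int^*\HH^s(E_t)\,dt\le C\,\HH_\theta^{s+\theta}(E)\qquad(s\ge0).
\end{equation}

\section{Sharp weighted estimates}\label{sec:weighted}

Fix a cylinder $Q\Subset\Omega_T$. For $0<\delta<1$ and $s\ge\delta$ let
\[
f(s):=\lambda_0(s^q-\delta^q)\quad\text{if }q>0,\qquad f(s):=\lambda_0(1-\delta/s)\quad\text{if }q=0 .
\]
We extend $f$ to a smooth, non-decreasing, Lipschitz function on $\R$. For $0\le\mu\le1$, the theory of monotone operators \cite{Lio} gives a solution $v=v_{\delta,\mu}$ of
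\begin{equation}\label{approx}
v_t=\dv(\varrho\nabla v)-f(v)\quad\text{in }Q,\qquad\varrho:=(\mu^2+|\nabla v|^2)^{\frac{p-2}2},
\end{equation}
with $v=u+\delta$ on the parabolic boundary. Comparison with constants gives $\delta\le v\le1+\sup_Qu$.

We have $v_{\delta,\mu}\to v_{\delta,0}$ as $\mu\to0$, and $v_{\delta,0}\to u$ as $\delta\to0$, in $L^p(Q)$ together with the gradients. For the first limit, test the difference of the equations with the difference of the solutions. For the second, the same test with $v=v_{\delta,0}$ gives
\[
c\iint_Q|\nabla(v-u)|^p\le\iint_Q(H-f(v))(v-\delta-u).
\]
By monotonicity the last integrand is at most $C|H-f(u+\delta)|$. This tends to zero boundedly, except on $\{u=0\}$ when $q=0$. On that set the integrand is at most $\lambda_0\delta$.

In this section constants do not depend on $\delta$ or $\mu$. We take $\eta\in C_c^\infty(Q)$ with $0\le\eta\le1$ and $\eta=1$ on a given compact set $K$. We set $\zeta:=\eta^n$ with $n$ large, so that $|\zeta_t|+|\nabla\zeta|+|\nabla\zeta|^2/\zeta\le C\eta^{n-2}$. By Lemma \ref{interior}, $|\nabla v|$ and $\varrho$ are bounded on the support of $\eta$.

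For $\mu>0$ the function $v$ is smooth, and $\phi:=v_t$ solves
\begin{equation}\label{eqphi}
\phi_t=\dv(M\nabla\phi)-f'(v)\phi,\qquad M:=\varrho\Big(I+(p-2)\frac{\nabla v\otimes\nabla v}{\mu^2+|\nabla v|^2}\Big).
\end{equation}
The matrix $M$ has the eigenvalue $\ell\varrho$ in the direction of $\nabla v$, where $1\le\ell\le p-1$, and the eigenvalue $\varrho$ in the orthogonal directions.

\begin{lemma}\label{unweighted}
For $\mu>0$, $l\ge2$ and $K\subset Q$ compact,
\[
\iint_K\big(|\phi|^l+\varrho|\phi|^{l-2}|\nabla\phi|^2+f'(v)|\phi|^l\big)\le C .
\]
\end{lemma}

\begin{proof}
Testing \eqref{eqphi} with $|\phi|^{l-2}\phi\zeta$ gives
\[
\iint\zeta\big(\varrho|\phi|^{l-2}|\nabla\phi|^2+f'(v)|\phi|^l\big)\le C\iint|\phi|^l\eta^{n-2}.
\]
Testing \eqref{approx} with $|\phi|^{l-1}\phi\zeta$ and using this bound, we get
\[
\iint|\phi|^{l+1}\zeta\le C\iint\big(\varrho|\phi|^{l-1}|\nabla\phi|\zeta+|\phi|^l\eta^{n-2}\big)\le C\iint|\phi|^l\eta^{n-2}.
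\]
For $n=2(l+1)$ this reads $\iint(|\phi|\eta^2)^{l+1}\le C\iint(|\phi|\eta^2)^l$. By H\"older's inequality both sides are bounded.
\end{proof}

The next lemma is the heart of the paper.

\begin{lemma}\label{key}
For $\mu>0$, $\tau>0$ and $K\subset Q$ compact,
\begin{equation}\label{keyest}
\iint_K|v_t|^kv^{\tau-kq}\Big(v^{q-1}+\frac{|\nabla v|^p}{v^2}\Big)\le C .
\end{equation}
\end{lemma}

\begin{proof}
Since $v$ is bounded, we may assume that $\tau$ is small.

\medskip\noindent{\bf Case $q>0$.} Let $j:=kq-\tau>0$ and $\psi:=|\phi|^{k/2}$. Since $k>2$ and $4(k-1)/k=2(1+q)$, equation \eqref{eqphi} gives
\begin{equation}\label{eqpsi}
(\psi^2)_t=\dv(M\nabla\psi^2)-2(1+q)M\nabla\psi\cdot\nabla\psi-kf'(v)\psi^2 .
\end{equation}
We multiply by $v^{-j}\zeta$ and integrate. Put $\mathbf a:=\nabla\psi$ and $\mathbf b:=\psi\nabla v/v$. On the left we integrate by parts in $t$, substitute \eqref{approx} for $v_t$, and integrate by parts in $x$:
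\begin{align*}
\iint(\psi^2)_tv^{-j}\zeta={}&\iint v^{-j}\zeta\Big[j(j+1)\varrho|\mathbf b|^2-2j\varrho\,\mathbf a\cdot\mathbf b-j\psi^2\frac{f(v)}v\Big]\\
&-\iint v^{-j}\big[\psi^2\zeta_t+j\varrho\psi\,\mathbf b\cdot\nabla\zeta\big].
\end{align*}
On the right, since $M\mathbf b=\ell\varrho\,\mathbf b$,
\[
\iint\dv(M\nabla\psi^2)v^{-j}\zeta=2j\iint v^{-j}\zeta\,\ell\varrho\,\mathbf a\cdot\mathbf b-2\iint v^{-j}\psi\,M\mathbf a\cdot\nabla\zeta .
\]
Therefore
\begin{equation}\label{identity}
\iint v^{-j}\zeta\Big[\mathcal Q+\psi^2\Big(kf'(v)-j\frac{f(v)}v\Big)\Big]=\iint v^{-j}\big[\psi^2\zeta_t+\psi(j\varrho\,\mathbf b-2M\mathbf a)\cdot\nabla\zeta\big],
\end{equation}
where
\[
\mathcal Q:=2(1+q)M\mathbf a\cdot\mathbf a-2j(\ell+1)\varrho\,\mathbf a\cdot\mathbf b+j(j+1)\varrho|\mathbf b|^2 .
\]
The cross term involves only the component of $\mathbf a$ along $\nabla v$. Hence $\mathcal Q$ is positive definite provided $(\ell+1)^2/\ell<2(1+q)(1+1/j)$. By \eqref{range},
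\[
\frac{(\ell+1)^2}\ell\le\frac{p^2}{p-1}<\frac{(1+q)^2}q=2(1+q)\Big(1+\frac1{kq}\Big)<2(1+q)\Big(1+\frac1j\Big).
\]
Thus $\mathcal Q\ge c\varrho(|\mathbf a|^2+|\mathbf b|^2)$. Moreover $kf'(v)-jf(v)/v\ge\lambda_0\tau v^{q-1}$. Young's inequality in \eqref{identity} now yields
\[
E:=\iint v^{-j}\zeta\big[\varrho|\mathbf a|^2+\varrho|\mathbf b|^2+\psi^2v^{q-1}\big]\le C_1\iint v^{-j}\psi^2\eta^{n-2}.
\]
The set where $2C_1v^{1-q}\le\eta^2$ contributes at most $E/2$ to the right-hand side. On its complement $v\ge c\eta^k$, so $v^{-j}\eta^{n-2}\le C$ if $n\ge2+kj$. By Lemma \ref{unweighted} we get $E\le C$, which implies \eqref{keyest}.

\medskip\noindent{\bf Case $q=0$.} Let $\tau<1/2$ and
\[
I:=\iint\phi^4v^{\tau-1}\eta^2,\qquad J:=\iint\phi^4\varrho|\nabla v|^2v^{2\tau-2}\eta^2 .
\]
Testing \eqref{approx} with $\phi^4v^{2\tau-1}\eta^2$ gives
\[
(1-2\tau)J=\iint(\phi+f(v))\phi^4v^{2\tau-1}\eta^2+\iint v^{2\tau-1}\varrho\,\nabla v\cdot\nabla(\phi^2\eta)^2 .
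\]
By Cauchy--Schwarz and Lemma \ref{unweighted}, the last integral is at most $CJ^{1/2}$. Distinguishing whether or not $|\phi|v^\tau\le1$, we see that $|\phi|^5v^{2\tau-1}\le\phi^4v^{\tau-1}+|\phi|^{3+1/\tau}$. Hence $J\le C(1+I)$.

On the other hand, by \eqref{eqphi},
\begin{align*}
\tau I&=\iint\phi^3(v^\tau)_t\,\eta^2\\
&=3\iint M\nabla\phi\cdot\nabla(v^\tau\phi^2\eta^2)+3\iint v^\tau f'(v)\phi^3\eta^2-2\iint v^\tau\phi^3\eta\eta_t .
\end{align*}
Lemma \ref{unweighted} bounds every term except the one containing $\nabla v^\tau$, and that term is at most $CJ^{1/2}$. So $I\le C(1+J^{1/2})$. It follows that $I$ and $J$ are bounded. As $\tau$ is arbitrary, \eqref{keyest} holds.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{weighted}]
As $\mu\to0$ along a subsequence, $v_t$ converges weakly in $L^l_{\rm loc}$ and the weights in \eqref{keyest} converge almost everywhere. By Egorov's theorem and weak lower semicontinuity, \eqref{keyest} holds for $v=v_{\delta,0}$. Until the last paragraph of the proof, $w:=(\beta v)^{1/\beta}$, $z$ and $m$ refer to this function. By \eqref{ids},
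\[
z=(\beta v)^{-q}v_t,\qquad m=(\beta v)^{-1-q}|\nabla v|^p,\qquad w^{-\theta}=(\beta v)^{q-1}.
\]
Thus \eqref{keyest}, with $\tau=\eps/\beta$, says that
\begin{equation}\label{zest}
\iint_K(1+m)|z|^kw^{\eps-\theta}\le C\qquad\text{for every compact }K\subset Q .
\end{equation}

It remains to estimate $g:=(m-1)_+$, and we may assume that $\eps$ is small. The equation for $w$ is
\begin{equation}\label{eqwdelta}
z=w\Delta_pw+\kappa\hat g,\qquad\hat g:=m-\frac{f(v)}{\lambda_0v^q}.
\end{equation}
The last quotient is a non-decreasing function of $w$ with values in $[0,1]$. In particular $\hat g\ge g$ where $g>0$. All the computations below take place near $\{m\ge1\}$, where $w$ is smooth.

Let $A:=|\nabla w|^{p-2}\nabla w$, and let $M$ now be the derivative of $\xi\mapsto|\xi|^{p-2}\xi$ at $\nabla w$. Then $M\nabla w=(p-1)A$, and Bochner's identity reads
\[
pA\cdot\nabla\Delta_pw=\dv(M\nabla m)-p\operatorname{tr}\big((MD^2w)^2\big)\le\dv(M\nabla m).
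\]
We have $m_t=pA\cdot\nabla w_t$ and $A\cdot\nabla\hat g\le A\cdot\nabla m$. Differentiating \eqref{eqwdelta} therefore gives
\[
m_t\le w^{2-\theta}\dv(M\nabla m)+p\kappa\,w^{1-\theta}A\cdot\nabla m+p\,m\,w^{-\theta}\big[(2-\theta)z-\kappa\hat g\big].
\]
Multiply by $kg^{k-1}w^\eps\zeta$ and integrate. The left-hand side becomes
\[
-\iint g^k\big(\eps w^{\eps-\theta}z\,\zeta+w^\eps\zeta_t\big).
\]
We integrate the divergence term by parts. This gives a negative term, quadratic in $\nabla m$, which we use with Young's inequality to control the term containing $\nabla\zeta$. The two terms containing $A\cdot\nabla g^k$ have, by \eqref{ids}, the total coefficient
\[
c_1:=p\kappa-(p-1)(2-\theta+\eps)=2\kappa-(p-1)\eps\in(0,2\kappa).
\]
By \eqref{eqwdelta},
\begin{align*}
\iint w^{1-\theta+\eps}\zeta\,A\cdot\nabla g^k={}&\iint g^kw^{\eps-\theta}\zeta\big[\kappa\hat g-z+(\theta-1-\eps)m\big]\\
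&-\iint g^kw^{1-\theta+\eps}A\cdot\nabla\zeta .
\end{align*}
We collect the terms. Since $w\le C$, and since $m\ge1$ and $g\le m$ where $g>0$, we obtain
\begin{multline*}
\iint w^{\eps-\theta}\zeta\,g^{k-1}\Big[kp\kappa\,m\hat g-c_1g\big(\kappa\hat g+(\theta-1)m\big)\Big]\\
\le C\iint w^{\eps-\theta}\zeta\,m\,g^{k-1}|z|+C\iint w^{1-\theta+\eps}m\,g^k\eta^{n-2}.
\end{multline*}
Where $g>0$ we have $g(\kappa\hat g+(\theta-1)m)\le\beta m\hat g$. Also $\beta=\theta/(1-q)\le k$ and $c_1<p\kappa$. So the square bracket is at least $c\,mg$. Young's inequality and \eqref{zest} give
\[
\iint w^{\eps-\theta}m\,g^k\zeta\le C+C_2\iint w^{1-\theta+\eps}m\,g^k\eta^{n-2}.
\]
The part of the last integral where $2C_2w\le\eta^2$ is absorbed on the left. On the rest we use $m\le Cw^{-p(\beta-1)}$, and the integrand is bounded if $n$ is large. Hence $\iint_Kw^{\eps-\theta}m\,g^k\le C$.

Finally we let $\delta\to0$. Lower semicontinuity, applied as above on compact subsets of $\{u>0\}$, gives the stated estimate. Lemma \ref{unweighted} gives $u_t\in L^l(K)$.
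\end{proof}

\begin{corollary}[{\bf Level set estimate}]\label{levelset}
With $K$ and $Q$ as in Theorem \ref{weighted}, and for all $r>0$,
\[
\frac1r\iint_{K\cap\{0<w<r\}}m+\iint_{K\cap\{w>0\}}\frac{|1-m|}w\le C(N,p,q,K,Q,\sup\nolimits_Qu).
\]
\end{corollary}

\begin{proof}
By Theorem \ref{weighted}, $m\chi_{\{w>0\}}$ is locally integrable. Let $\psi$ be a Lipschitz function vanishing near $0$, and let $\Psi(s):=\int_0^s\psi(\sigma)\sigma^{\theta-2}d\sigma$. Testing \eqref{eqw} with $\psi(w)\zeta/w$ gives
\begin{equation}\label{phillips}
\iint\zeta\Big[\psi'(w)m+\kappa\psi(w)\frac{1-m}w\Big]=\iint\big[\Psi(w)\zeta_t-\psi(w)|\nabla w|^{p-2}\nabla w\cdot\nabla\zeta\big].
\end{equation}
Since $\theta>1$, the right-hand side is at most $C\sup_{[0,\sup_Qw]}|\psi|$.

Let $\gamma:=(\theta-1)/k$ and $g:=(m-1)_+$. Distinguishing whether or not $g\le w^\gamma$, we find
\[
\frac gw\le m\,w^{\gamma-1}+g^kw^{\gamma-\theta}.
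\]
Choose $\psi(s):=\chi(s)\exp(2\kappa s^\gamma/\gamma)$, where $\chi(s):=\min\{(s/r-1)_+,1\}$. Since $1-m=|1-m|-2g$, the square bracket on the left of \eqref{phillips} is at least
\[
\chi'(w)m+\kappa\chi(w)\frac{|1-m|}w-Cg^kw^{\gamma-\theta}.
\]
The last term is integrable by Theorem \ref{weighted}. Hence
\[
\frac1r\iint_{K\cap\{r<w<2r\}}m+\iint_{K\cap\{w>2r\}}\frac{|1-m|}w\le C .
\]
We sum the first bound over dyadic values of $r$, and let $r\to0$ in the second.
\end{proof}

\section{Flatness and its consequences}\label{sec:flat}

In this section we prove the following result.

\begin{theorem}[{\bf Flatness implies smoothness}]\label{smooth}
There is a universal $\eps_0>0$ with the following property. Let $w$ be a solution in $Q_1$ with $0\in\FB$ and $|w-(x_N)_+|\le\eps_0$. Then all free boundary points near the origin are regular. Moreover, after a rotation, $\{w>0\}=\{x_N>\mathfrak g(x',t)\}$ near the origin, with $\mathfrak g\in C^\infty$.
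\end{theorem}

The idea is that, in a thin strip along the free boundary, a solution is controlled by its values on the top of the strip. The barriers below express this.

\begin{lemma}[{\bf Barriers}]\label{barrier}
For each $L>0$ there is $\delta_1(L)\in(0,1)$ such that, if $\|\psi(x',t)\|_{C^2}\le L$ and $0<\eps\le\delta_1$, then
\[
\Phi^\pm:=\big((1\mp\eps)x_N+\eps\psi\big)_+
\]
is a supersolution (sign $+$), or a subsolution (sign $-$), in $\{x_N<\delta_1\}$.
\end{lemma}

\begin{proof}
Where $\Phi=\Phi^\pm$ is positive we have $\Phi\le(2+L)\delta_1$ and
\[
\Phi\Delta_p\Phi-\Phi^{\theta-1}\Phi_t+\kappa(|\nabla\Phi|^p-1)=\eps\big(\mp p\kappa+O_L(\Phi^{\theta-1}+\eps)\big).
\]
Since $\theta>1$, this has the required sign if $\delta_1$ is small. The function $\Phi^\beta/\beta$ is $C^1$, and its flux $\Phi^\kappa|\nabla\Phi|^{p-2}\nabla\Phi$ is Lipschitz. So the inequality holds in the weak sense across $\partial\{\Phi>0\}$.
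\end{proof}

\medskip\noindent\textbf{The linearized problem.} Consider operators
\[
\PP\phi=x_N^2a^{ij}\phi_{ij}+x_Nb^i\phi_i-x_N^\theta\phi_t
\]
with smooth coefficients in $Q_1^+$. Let $\|\PP-\PP_0\|$ be the uniform distance between $(a,b)$ and the corresponding coefficients in \eqref{P0}. We always assume that it is at most $1/4$. Then $b^N-a^{NN}\ge1/2$, because $\kappa\ge1$. For $0<\gamma<1$ and $s_0:=1/(4p)$ it follows that
\[
\PP x_N^\gamma\ge\tfrac\gamma2x_N^\gamma,\qquad\PP x_N^{-s_0}<0 .
\]
By the second inequality, bounded functions obey the maximum principle with no condition on $\{x_N=0\}$.

Given $0<\rho\le1/4$, fix a smooth function $\omega(x',t)\ge0$ equal to $0$ in $Q'_\rho$ and to $1$ outside $Q'_{3\rho/2}$. Then $|\PP\omega|\le C_\rho x_N$. For $\delta\le\rho/2$ small, depending on $\rho$ and $\gamma$, we set
\begin{equation}\label{Xi}
S:=\{(x',t)\in Q'_{3\rho/2},\ 0<x_N<\delta\},\qquad\Xi:=\omega+\delta^\gamma-x_N^\gamma .
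\end{equation}
In $S$ we have $\PP\Xi\le-\frac\gamma4x_N^\gamma$ and $\Xi\ge0$. Moreover $\Xi\le\delta^\gamma$ in $S\cap Q_\rho$, and $\Xi\ge1$ on the sides of $S$, that is, where $(x',t)\in\partial Q'_{3\rho/2}$.

We call $x_1,\dots,x_{N-1},t$ the \textit{tangential} variables. Let $\partial$ be the derivative, and $D_\tau$ the difference with step $\tau$, in one of them. Suppose that $\phi$ is H\"older continuous and that, for all small $r$ and $\tau$,
\begin{equation}\label{dq}
\|D_\tau\phi\|_{C^\gamma(Q_{r/2}^+)}\le C_r\big(\|D_\tau\phi\|_{L^\infty(Q_r^+)}+|\tau|\big).
\end{equation}
Then $\partial\phi$ is of class $C^\gamma$ near the origin, with bounds. Indeed, $|D_\tau\phi|\le C|\tau|^a$ with $a\le1$ implies $|D_\tau D_\tau\phi|\le C|\tau|^{a+\gamma/\theta}$ in a smaller cylinder. By \cite[Lemma 5.6]{CC} we reach $a=1$ in finitely many steps, and then we apply \eqref{dq} once more.

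\begin{lemma}\label{linear}
Let $\phi$ be bounded and smooth in $Q_1^+$.
\begin{enumerate}[\rm(i)]
\item If $\PP_0\phi=0$ and $|\phi|\le1$, there is an affine function $P(x')$ with universally bounded coefficients such that $|\phi-P|\le C_0\rho^\theta$ in $Q^+_{2\rho}$ for all $\rho\le1/2$. The constant $C_0$ is universal.
\item For each $\gamma\in(0,1)$ there is $\eps_\gamma>0$ such that, if $\|\PP-\PP_0\|\le\eps_\gamma$, then
\[
\|\phi\|_{C^\gamma(Q_{1/2}^+)}\le C_\gamma\big(\|\phi\|_{L^\infty(Q_1^+)}+\|x_N^{-\gamma}\PP\phi\|_{L^\infty(Q_1^+)}\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose first that $0\le\phi\le1$. Replacing $\phi$ by $1-\phi$ if necessary, we may assume that $\phi(e_N/2,-1/2)\ge1/2$. Take $\rho=1/4$, $\gamma=1/2$ and $\delta\le1/16$ in \eqref{Xi}. By the interior Harnack inequality, $\phi\ge c$ for $(x',t)\in Q'_{3/8}$ and $\delta\le x_N\le1/4$. Hence $\phi\ge c(1-\Xi)$ in $S$, and $\phi\ge c/2$ in $Q^+_{1/4}$.

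So the oscillation decays. The equation is invariant under tangential translations and under $(x,t)\mapsto(rx,r^\theta t)$. Together with interior estimates, this gives a H\"older estimate up to $\{x_N=0\}$. Tangential differences solve the same equation, so \eqref{dq} holds for some $\gamma>0$. Thus the tangential derivatives of order at most two are universally bounded in a universal neighbourhood of the origin.

With $s:=p\kappa/(p-1)>1$, the equation now reads
\[
(p-1)(x_N^s\phi_N)_N=x_N^s\big(x_N^{\theta-2}\phi_t-\Delta'\phi\big)=O(x_N^{s+\theta-2}).
\]
Therefore $\phi_N=c(x',t)x_N^{-s}+O(x_N^{\theta-1})$, and $c(x',t)=0$ because $\phi$ is bounded. Taylor's formula gives $|\phi-P|\le C(|x'|^2+|t|+x_N^\theta)$. This proves (i), since $\theta\le2$.

(ii) We claim that, for suitable $\rho$ and $\eps_\gamma$, the bounds $|\phi|\le1$ and $|\PP\phi|\le\eps_\gamma x_N^\gamma$ imply $|\phi-c|\le\rho^\gamma$ in $Q_\rho^+$ for some constant $c$.

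Otherwise we get counterexamples $\phi_i$, $\PP_i$ with $\eps_\gamma$ replaced by $1/i$. By interior estimates, a subsequence converges locally uniformly in $Q_1^+$ to a solution of $\PP_0\phi=0$. By (i), $|\phi-c|\le C\rho$ in $Q^+_{2\rho}$, with $|c|\le1$. Take $\delta^\gamma\le\rho$ in \eqref{Xi}. For large $i$ we have $|\phi_i-c|\le2C\rho$ when $(x',t)\in Q'_{3\rho/2}$ and $\delta\le x_N\le\rho$. The maximum principle gives $|\phi_i-c|\le2C\rho+2\Xi$ in $S$. So $|\phi_i-c|\le(2C+2)\rho$ in $Q_\rho^+$. This is a contradiction if $\rho$ was chosen with $(2C+2)\rho\le\rho^\gamma$.

The hypotheses of the claim are preserved by the map $\phi\mapsto\rho^{-\gamma}(\phi(\rho x,\rho^\theta t)-c)$. We iterate at each boundary point and combine with interior estimates.
\end{proof}

\medskip\noindent\textbf{The nonlinear problem.} We say that $w$ is \textit{$\eps$-flat in the direction $e$} if
\[
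(x\cdot e-\eps)_+\le w\le(x\cdot e+\eps)_+\qquad\text{in }Q_1 .
\]
Put $\alpha:=(\theta-1)/2$.

\begin{lemma}[{\bf Improvement of flatness}]\label{improve}
There are universal $\rho,\eps_1,C>0$ with the following property. If $0\in\FB$ and $w$ is $\eps$-flat in the direction $e$, with $\eps\le\eps_1$, then $w_\rho$ is $\rho^\alpha\eps$-flat in a direction $e'$ with $|e'-e|\le C\eps$.
\end{lemma}

\begin{proof}
Fix $\rho\le1/4$ with $7C_0\rho^{\theta-1}\le\rho^\alpha$. It suffices to consider solutions $w_i$ that are $\eps_i$-flat in the direction $e_N$, with $\eps_i\to0$, and to prove the conclusion along a subsequence.

By (C), a subsequence of $(w_i-x_N)/\eps_i$ converges locally uniformly in $Q_1^+$ to a solution of $\PP_0\phi=0$ with $|\phi|\le1$. Let $P$ be given by Lemma \ref{linear}(i), and put
\[
\psi^\pm:=P\pm\Big(2C_0\rho^\theta+\big(2+\sup_{Q_1'}|P|\big)\omega\Big),\qquad\Phi_i^\pm:=\big((1\mp\eps_i)x_N+\eps_i\psi^\pm\big)_+ .
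\]
Take $\delta\le\min\{\rho,C_0\rho^\theta\}/2$ so small that Lemma \ref{barrier} applies in the box $\{(x',t)\in Q'_{3\rho/2},\ |x_N|<\delta\}$. For large $i$ we have $\Phi_i^-\le w_i\le\Phi_i^+$ on the boundary of this box. Indeed, on the top this follows from the convergence to $\phi$, on the sides it follows from flatness, and on the bottom all three functions vanish. By Lemma \ref{comparison} the inequalities hold in the box. Using the convergence again for $x_N\ge\delta$, we obtain
\[
\big(x_N+\eps_i(P-3C_0\rho^\theta)\big)_+\le w_i\le\big(x_N+\eps_i(P+3C_0\rho^\theta)\big)_+\qquad\text{in }Q_\rho .
\]
The origin is a free boundary point, so $|P(0)|\le3C_0\rho^\theta$. Let $e'$ be the direction of $e_N+\eps_i\nabla P$, a vector of length $1+O(\eps_i^2)$. For large $i$, the function $(w_i)_\rho$ is $7C_0\rho^{\theta-1}\eps_i$-flat in the direction $e'$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{smooth}]
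\textit{Step 1: first order estimates.} By Lemma \ref{nondeg}, $w=0$ in $Q_{1/2}\cap\{x_N\le-C\eps_0\}$. So, after a rescaling, $w$ is $\eps$-flat with $\eps=C\eps_0$. We iterate Lemma \ref{improve} at each $X_0\in\FB\cap Q_{1/2}$. This gives a unit vector $\nu(X_0)$ with $|\nu(X_0)-e_N|\le C\eps$ such that
\begin{equation}\label{decay}
w_{X_0,r}\text{ is $C\eps r^\alpha$-flat in the direction $\nu(X_0)$ for all }r\le1/2 .
\end{equation}
In particular, all these points are regular. After a further rotation and rescaling we may assume that $\nu(0)=e_N$.

Let $X=(x,t)\in Q_{1/8}\cap\{w>0\}$. Let $r:=\dist_\theta(X,\FB)$, and let $X_0\in\FB$ be a nearest point. Since $w>0$ in $Q_r(X)$, \eqref{decay} forces $(x-x_0)\cdot\nu(X_0)\ge3r/4$. Then (C) shows that $w(X)$ is comparable to $r$, and that
\begin{equation}\label{whitney}
|\nabla w-e_N|\le C\eps,\qquad w^{i+\theta j-1}|D^i\partial_t^jw|\le C_{ij}\eps\quad\text{if }i\ge2\text{ or }j\ge1 .
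\end{equation}

\textit{Step 2: the hodograph transform.} By \eqref{whitney}, $w_N\ge1/2$ where $w>0$. So the relation $w(y',h(y,t),t)=y_N$ defines a smooth function $h$ in $Q^+_{1/20}$. Near the origin $\{w>0\}=\{x_N>\mathfrak g(x',t)\}$, where $\mathfrak g:=h(\cdot,0^+,\cdot)$. Equation \eqref{eqw} becomes
\[
y_N^\theta h_t=y_NF(Z),\qquad Z:=(\nabla h,\,y_ND^2h),
\]
where
\[
F(\xi,B):=a^{ij}(\xi)B_{ij}+\kappa\xi_N\Big(1-\frac{(1+|\xi'|^2)^{p/2}}{\xi_N^p}\Big).
\]
The functions $a^{ij}$ are smooth near $e_N$, and $a(e_N)=\operatorname{diag}(1,\dots,1,p-1)$. Hence the operator
\[
\PP\phi:=y_N\,DF(Z)[\nabla\phi,\,y_ND^2\phi]-y_N^\theta\phi_t
\]
is of the type considered above, and it equals $\PP_0$ when $Z=(e_N,0)$.

We write $\phi=\OO(y_N^s)$ if $y_N^{i+\theta j}|D^i\partial_t^j\phi|\le C_{ij}y_N^s$ for all $i,j\ge0$, in some $Q_r^+$. The bounds \eqref{whitney} pass to $h$, with $y_N$ in place of the factor $w$. Thus $h$ is Lipschitz for $\dist_\theta$, and $Z=\OO(1)$. By \eqref{decay}, we may apply \eqref{whitney} to $w_r$ with $C\eps r^\alpha$ in place of $\eps$. Therefore $Z\to(e_N,0)$ at the origin. For each $\gamma<1$, Lemma \ref{linear}(ii) then applies to $\PP$ in a small enough half-cylinder.

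\textit{Step 3: tangential derivatives.} Let $\partial^\sigma$ denote a tangential derivative of order $|\sigma|$. We prove by induction on $n$ that
\begin{equation}\label{induction}
\partial^\sigma h\in C^\gamma\quad\text{and}\quad\partial^\sigma Z=\OO(y_N^{\gamma-1})\qquad\text{for all }|\sigma|\le n\text{ and }\gamma<1,
\end{equation}
in half-cylinders that may depend on $n$ and $\gamma$. The case $n=0$ is Step 2.

Assume \eqref{induction}. For $|\sigma|\ge1$ we have $\PP\partial^\sigma h=f_\sigma$, where $f_\sigma$ is a sum of terms
\[
y_N\,D^lF(Z)[\partial^{\sigma_1}Z,\dots,\partial^{\sigma_l}Z],\qquad l\ge2,\quad1\le|\sigma_i|\le|\sigma|-1 .
\]
The exponent in \eqref{induction} can be taken arbitrarily close to $1$. Hence, for every $\gamma<1$, we have $f_\sigma=\OO(y_N^\gamma)$ if $|\sigma|\le n+1$, and $\partial f_\sigma=\OO(y_N^\gamma)$ if $|\sigma|\le n$.

Let $\phi:=\partial^\sigma h$ with $|\sigma|=n$. If $n\ge1$, then
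\[
\PP D_\tau\phi=D_\tau f_\sigma-y_N\,D_\tau\big(DF(Z)\big)\big[\partial^\sigma Z(\cdot+\tau)\big],
\]
so $|\PP D_\tau\phi|\le C|\tau|y_N^\gamma$. If $n=0$, then $D_\tau h$ solves a homogeneous equation of the same type, whose coefficients are averages of $DF$ between $Z$ and its translate. In both cases Lemma \ref{linear}(ii) gives \eqref{dq}, and so $\partial\phi\in C^\gamma$.

Finally, $\PP\partial\phi=\OO(y_N^\gamma)$. We apply the interior Schauder estimates to $\partial\phi-\partial\phi(Y)$ in $Q_{y_N/2}(Y)$, where $Y=(y,t)$. They give $\nabla\partial\phi=\OO(y_N^{\gamma-1})$, which is \eqref{induction} for $n+1$.

It follows that, for every $n$, the function $\mathfrak g$ is of class $C^n$ in some neighbourhood of the origin. By \eqref{decay}, the same argument applies at every nearby free boundary point. Hence $\mathfrak g\in C^\infty$ near the origin.
\end{proof}

\section{Blow-up analysis}\label{sec:blow}

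\begin{proof}[\bf Proof of Theorem \ref{steady}]
Fix $0<\eps<\theta$. By Theorem \ref{weighted}, the function
\[
G[w]:=\big(|z|^k+(m-1)_+^k\big)w^{\eps-\theta}\chi_{\{w>0\}}
\]
is locally integrable. A change of variables gives
\[
\iint_{Q_R}G[w_{X_0,r}]=r^{-N-\eps}\iint_{Q_{Rr}(X_0)}G[w].
\]
By \eqref{density}, for $\HH_\theta^{N+\eps}$-almost every $X_0\in\FB$ this tends to zero as $r\to0$, for every $R$. Since $\eps$ is arbitrary, it suffices to show that such a point is steady. We take $X_0=0$.

Let $b:=\theta-(\theta-\eps)/k>0$. Then $|\partial_tw^b|^k\le b^kG[w]$ in $\{w>0\}$. We integrate $\partial_t(w_r^b-s)_+$ in time and let $s\to0^+$. This yields
\begin{equation}\label{frozen}
\sup_{|t|\le R^\theta}\int_{B_R}\big|w_r^b(x,t)-w_r^b(x,0)\big|\,dx\longrightarrow0\qquad\text{as }r\to0 .
\end{equation}

Suppose that $\mathcal S(r):=\sup_{Q_1}w_r$ is unbounded as $r\to0$. Maximizing $\mathcal S$ over intervals $[1/i,r_0]$, we find $r_i\to0$ with $\mathcal S_i:=\mathcal S(r_i)\to\infty$ and $\mathcal S(2r_i)\le\mathcal S_i$. The functions $U_i:=(w_{r_i}/\mathcal S_i)^\beta$ satisfy
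\[
0\le U_i\le2^\beta\ \text{ in }Q_2,\qquad U_i(0,0)=0,\qquad\sup_{Q_1}U_i=1 .
\]
Let $L_i:=\mathcal S_i^\beta/\beta$. For $|t_0|\le1$, the function $V_i(x,s):=U_i(x,t_0+L_i^{2-p}s)$ is defined in $B_2\times(-1,1)$, and there
\[
|\Delta_pV_i-\partial_sV_i|\le CL_i^{q+1-p}\longrightarrow0 .
\]
By Lemma \ref{interior}, the functions $U_i(\cdot,t_0)$ with $|t_0|\le1$ are equi-Lipschitz in $B_{3/2}$. Combined with \eqref{frozen}, this shows that a subsequence of $U_i$ converges uniformly in $B_{3/2}\times[-1,1]$ to a function $U(x)$ independent of time. Passing to the limit in the equation for $V_i$, with $t_0=0$, we see that $U$ is $p$-harmonic. But $U\ge0$, $U(0)=0$ and $\sup_{B_1}U=1$. This contradicts Harnack's inequality.

So $\mathcal S$ is bounded, and $w_r$ is locally bounded. By \eqref{frozen}, every blow-up $W$ is independent of time. By (A) and Fatou's lemma, $|\nabla W|\le1$ in $\{W>0\}$, so $W$ is $1$-Lipschitz. Thus the origin is steady. At a steady point every blow-up satisfies $W(x)\le|x|$, and this gives the upper growth bound. The lower bound is Lemma \ref{nondeg}.
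\end{proof}

Let $\KK$ be the class of $1$-Lipschitz solutions $W$ in $\R^N$ that are independent of time and have $0\in\partial\{W>0\}$. By (A), this class is compact and contains all blow-ups at steady points.

\begin{lemma}[{\bf Two Liouville-type results}]\label{liouville}
Let $W\in\KK$.
\begin{enumerate}[\rm(i)]
\item If $|\nabla W|=1$ throughout $\{W>0\}$, then, for some unit vector $e$, either $W=|x\cdot e|$ in $\R^N$ or $W=(x\cdot e)_+$ near the origin.
\item If $W=0$ in $\{x_N\le0\}$, then $W=(x_N)_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In $\{W>0\}$, equation \eqref{eqw} gives $\Delta W=\Delta_pW=0$. Hence $|D^2W|^2=\frac12\Delta|\nabla W|^2=0$. So $W$ is affine in each component of $\{W>0\}$, and it vanishes on the boundary of that component. The components are therefore disjoint half-spaces, and there are at most two of them. The assertion follows.

(ii) We have $W\le(x_N)_+$. If equality holds at a point with $x_N>0$, then $\nabla W=e_N$ there. By (B) and the strong maximum principle, equality then holds near that point. So either $W=(x_N)_+$, or $W<x_N$ throughout $\{x_N>0\}$.

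In the second case consider
\[
\Phi:=\big((1-\eps)x_N+\eps(2|x'|^2-1)\big)_+\qquad\text{in }\{|x'|<1,\ |x_N|<\delta_1\}.
\]
It is a supersolution by Lemma \ref{barrier}. We have $W\le\Phi$ on the sides and on the bottom, and also on the top if $\eps$ is small. By Lemma \ref{comparison}, $W$ vanishes near the origin, which is impossible.
\end{proof}

The set of blow-ups at a point $X$ is closed and invariant under rescaling. Hence $X\in\Reg$ as soon as the origin is a regular point of one of these blow-ups.

\begin{proof}[\bf Proof of Theorem \ref{main}]
Part (ii) is Theorem \ref{smooth}. In the other parts we need only consider steady points, by Theorem \ref{steady} and the inequality $N<d$.

(i) No element of $\KK$ is constant in $B_1$. By compactness, $\int_{B_1}|\nabla W|^p\ge c>0$ on $\KK$. Also $W\le1$ in $B_1$. By (A) and Fatou's lemma, every steady point $X$ therefore satisfies
\[
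\iint_{Q_r(X)\cap\{0<w<2r\}}m\ge c\,r^{N+\theta}\qquad\text{for all small }r .
\]
Let $E_i$ be the set of steady points in $K$ where this holds for all $r<1/i$. By Corollary \ref{levelset}, for small $r$ a disjoint family of cylinders $Q_r(X)$ with $X\in E_i$ has at most $Cr^{-d}$ members, where $C$ does not depend on $i$. So $\HH^d_\theta(E_i)\le C$, and we let $i\to\infty$.

(iii) By Corollary \ref{levelset} and \eqref{density}, at $\HH_\theta^d$-almost every steady point $X$ we have
\[
r^{-d}\iint_{Q_r(X)\cap\{w>0\}}\frac{|1-m|}w\longrightarrow0 .
\]
This quantity is scale invariant. Hence every blow-up $W$ at $X$ has $|\nabla W|=1$ in $\{W>0\}$. By Lemma \ref{liouville}(i), $X$ is regular or double.

(iv) Let $\Sigma$ be the set of steady points in the set under consideration. The blow-ups at these points belong to
\[
\KK_\delta:=\big\{W\in\KK:\ 0\text{ is not regular for }W,\ |\{W=0\}\cap B_1|\ge\delta|B_1|\big\}.
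\]
By Theorem \ref{smooth}, this class is compact. By Lemma \ref{liouville}(i), each of its elements has $|\nabla W|<1$ at some point of $\{W>0\}$. Compactness and a rescaling give $\sigma=\sigma(N,p,q,\delta)\in(0,1)$ such that, for each $X\in\Sigma$ and all small $r$,
\begin{equation}\label{lower}
\iint_{Q_r(X)\cap\{\sigma r<w<2r\}}\frac{|1-m|}w\ge\sigma r^d .
\end{equation}
Put $s_i:=(\sigma/2)^i$, and let $n$ be an integer to be chosen. We apply Corollary \ref{levelset} to the elements of $\KK$ and use (A). For each $X\in\Sigma$ and all small $r$ this gives
\begin{equation}\label{upper}
\iint_{Q_{2r}(X)\cap\{w>\sigma s_nr\}}\frac{|1-m|}w\le Cr^d ,
\end{equation}
with $C$ universal. Let $E$ be the set of points of $\Sigma$ where \eqref{lower} and \eqref{upper} hold for all $r\le r_0$. Countably many such sets cover $\Sigma$.

Take $X\in E$ and $r\le r_0$. Let $n_i$ be the largest number of disjoint cylinders of radius $s_ir$ with centers in $E\cap Q_r(X)$. The layers $\{\sigma s_ir<w<2s_ir\}$ are disjoint, so
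\[
\sigma\sum_{i=1}^nn_is_i^d\le C .
\]
If $n$ is large, depending only on $N,p,q,\delta$, then some $i\le n$ has $n_i(2s_i)^d\le1/4$. Then $n_i(2s_i)^{d-\eps}\le1/2$ for a small $\eps\le d-N$ with the same dependence. Thus $E\cap Q_r(X)$ is covered by cylinders centered in $E$, whose radii $r_j\le\sigma r$ satisfy $\sum_jr_j^{d-\eps}\le\frac12r^{d-\eps}$. Iterating, we get $\HH_\theta^{d-\eps}(E)=0$.
\end{proof}

\section{Time levels and sharpness}\label{sec:levels}

We first show that strictly increasing solutions have few double points.

\begin{lemma}\label{double}
If \eqref{mono} holds, then $\HH^{N-1}(\Dbl_t)=0$ for almost every $t$.
\end{lemma}

\begin{proof}
Let $\eta>0$ be a small universal constant. Given $r_0>0$, let $E$ be the set of points $X\in\FB$ with $\dist_\theta(X,\partial\Omega_T)\ge3r_0$ and the following property: for every $r\le r_0$ there is a unit vector $e(X,r)$ such that
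\[
\big|w_{X,r}-|x\cdot e(X,r)|\big|\le\eta\qquad\text{in }Q_2 .
\]
The set $E$ is compact, and countably many such sets cover $\Dbl$. Let $\pi(E)$ be its projection on $\R^N$.

Take $X_1=(x_1,t_1)$ and $X_2=(x_2,t_2)$ in $E$, with $t_1\le t_2$. For $2|x_1-x_2|\le r\le r_0$ put
\[
w^i_r(x,t):=r^{-1}w(x_1+rx,t_i+r^\theta t),\qquad V_r:=w_r^2-w_r^1\ge0 .
\]
In $Q_{3/2}$, each $w_r^i$ differs by at most $\eta$ from the distance to a hyperplane $H_i$, where $0\in H_1$ and $(x_2-x_1)/r\in H_2$. Since $w_r^1\le w_r^2$, the set $H_2\cap B_{3/2}$ lies within $2\eta$ of $H_1$. So the two hyperplanes are $C\eta$-close in $B_{3/2}$, and $V_r\le C\eta$ in $Q_1$.

\textit{Step 1: $\HH^{N-1/2}(\pi(E))=0$.} By the above, for $x\in\pi(E)$ and $r\le r_0$ the set $\pi(E)\cap B_{r/2}(x)$ lies within $C\eta r$ of a hyperplane. It is thus covered by $C\eta^{1-N}$ balls of radius $\eta r/2$ centered in $\pi(E)$. We take $C\eta^{1/2}\le1/2$ and iterate.

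\textit{Step 2: $t_2-t_1\le C_E|x_1-x_2|^{1/2}$.} We may assume that $2|x_1-x_2|\le r_0$. Take $\rho=1/4$, $\gamma=1/2$ and $\delta\le1/16$ in \eqref{Xi}, and set
\[
a(r):=\inf\{V_r(Y):\ Y\in Q_1,\ w_r^1(Y)\ge\delta/2\}.
\]
Rotate so that $H_1=\{x_N=0\}$. Choose $\delta'>0$ with $(16\delta'/\delta)^{s_0}\le1/4$, and let
\[
\Psi:=1-\Xi-(\delta'/x_N)^{s_0}\qquad\text{in }S\cap\{x_N>\delta'\}.
\]
In this set $\PP_0\Psi\ge\sqrt{\delta'}/8$. By (C), if $\eta$ is small, $\Psi$ is a subsolution of the linear equation satisfied by $V_r$. We have $\Psi\le1$ on the top, where $V_r\ge a(r)$, and $\Psi\le0$ on the rest of the boundary. Hence $V_r\ge a(r)\Psi$.

The same argument applies in $\{x_N<0\}$. Therefore $V_r\ge a(r)/2$ in $Q_{1/4}\cap\{|x_N|\ge\delta/16\}$, a set that contains $Q_{1/4}\cap\{w_r^1\ge\delta/8\}$. After rescaling, this says that $a(r/4)\ge2a(r)$. Since $a(r)\le1$ as long as $r\ge2|x_1-x_2|$, we conclude that
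\[
a(r_0)\le C\big(|x_1-x_2|/r_0\big)^{1/2}.
\]

It remains to bound $a(r_0)$ from below. In $\{u>0,\ \nabla u\ne0\}$ the function $u_t\ge0$ solves a linear parabolic equation. By \eqref{mono} and the strong maximum principle, it is positive there. By (C), this open set contains the compact set
\[
\{w\ge\delta r_0/2\}\cap\bigcup_{X\in E}\overline{Q_{3r_0/2}(X)} .
\]
So $w_t\ge c_E>0$ on the latter set. As $w$ is non-decreasing in time, $a(r_0)\ge c_E\,r_0^{-1}\min\{t_2-t_1,\,r_0^\theta/2\}$. Since $t_2-t_1\le T$, Step 2 follows.

\textit{Step 3.} Cover $\pi(E)$ by balls of radii $r_j$ with $\sum_jr_j^{N-1/2}$ arbitrarily small. By Step 2, the times at which $E_t$ meets the $j$-th ball lie in an interval $I_j$ of length $Cr_j^{1/2}$. The $(N-1)$-dimensional Hausdorff content of $E_t$ is at most $C\sum_jr_j^{N-1}\chi_{I_j}(t)$. The integral of this function is arbitrarily small. Hence $\HH^{N-1}(E_t)=0$ for almost every $t$.
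\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{levels}]
Theorem \ref{main}(i) and \eqref{slice} show that $\FB_t$ has locally finite $\HH^{N-1}$ measure for almost every $t$. This set contains the boundary of $\{u(\cdot,t)=0\}$ in $\Omega$, so the perimeter is locally finite \cite[Section 5.11]{EG}. This proves (i).

By Theorem \ref{steady} and \eqref{slice}, for almost every $t$ the non-steady points of $\FB_t$ have dimension at most $N-\theta$, and there are none if $N=1$. Let $x$ belong to the reduced boundary, with $(x,t)$ steady. By De Giorgi's blow-up theorem \cite[Section 5.7]{EG}, every blow-up at $(x,t)$ vanishes on a half-space whose boundary contains the origin. By Lemma \ref{liouville}(ii), $(x,t)\in\Reg$. Conversely, $\Reg_t$ lies in the reduced boundary by Theorem \ref{main}(ii). This proves (ii).

Finally, $\FB_t\setminus\Reg_t$ is relatively closed. Under \eqref{mono} it is $\HH^{N-1}$-null for almost every $t$, by Theorem \ref{main}(iii), \eqref{slice} and Lemma \ref{double}.
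\end{proof}

\begin{example}\label{flat}
The function $w=(-\kappa\theta t)_+^{1/\theta}$ is a solution. Its free boundary $\{t=0\}$ has $\dim_\theta=N$ and contains no steady point, so the dimension in Theorem \ref{steady} is optimal. Here $z=-\kappa$, and $w^{-\theta}$ is not integrable near $t=0$. So Theorem \ref{weighted} fails for $\eps=0$.
\end{example}

\begin{example}\label{waves}
Let $p>2$. The following travelling waves are of a classical type; see \cite{HV} for the porous medium analogue.

If $q=\frac1{p-1}$, then $\theta=1$, and $w=(ax_N+\kappa(a^p-1)t)_+$ is a solution for each $a>0$. It is its own blow-up at every free boundary point, and it depends on time if $a\ne1$.

If $\frac1{p-1}<q<1$, we look for $u=U(x_N+t)$ with $U=0$ on $(-\infty,0]$. Writing $(U')^{p-1}=G(U)$, the equation becomes
\[
G(U)=U+\lambda_0\int_0^Us^qG(s)^{-\frac1{p-1}}\,ds .
\]
By Schauder's fixed point theorem, it has a solution on $[0,1]$ with $U\le G(U)\le U+CU^{1+q-1/(p-1)}$. Hence $U(\xi)$ is comparable to $\xi^{(p-1)/(p-2)}$ for small $\xi>0$. Since $\frac{p-1}{p-2}<\beta$, no blow-up exists at any free boundary point. These waves have $u_t\ge0$, so the growth estimate stated in \cite[Theorem 1.2]{dSOS} also needs a restriction on $q$. That estimate is not used in this paper.
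\end{example}

\end{document}
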